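\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,dsfont,hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Rr}{\mathbb{R}}\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Pp}{\mathbb{P}}\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tt}{\mathbb{T}}\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}\newcommand{\un}{\mathds{1}}
\newcommand{\val}{\mathrm{v}}\newcommand{\an}{\mathrm{an}}
\newcommand{\VF}{\mathrm{VF}}\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Rig}{\mathrm{Rig}}\newcommand{\SH}{\mathrm{SH}}
\newcommand{\RigSH}{\mathrm{RigSH}}\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\K}[1]{\mathbf{K}(#1)}\newcommand{\Mot}{\mathrm{M}}
\newcommand{\D}{\mathcal{D}}\newcommand{\Dsa}{\mathcal{D}_{\mathrm{sa}}}
\newcommand{\Dc}{\mathcal{D}_{\mathrm{c}}}
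\newcommand{\calS}{\mathcal{S}}\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}\newcommand{\calY}{\mathcal{Y}}
\newcommand{\chir}{\chi_{\Rig}}
\newcommand{\intHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\map}{map}\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Rigid motives of semi-algebraic sets and the six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete non-archimedean field. We attach a compact rigid motive, for the Nisnevich topology, to every locally closed semi-algebraic set over $K$. This lifts Forey's virtual rigid motive to an actual motive, and extends it from $k((t))$ to arbitrary $K$ and to families. Only the characteristic exponent of $K$ is inverted. Once the residue characteristic exponent is inverted, we describe explicitly the category generated by these motives under the six operations. We show that it satisfies Verdier duality and that its objects over a point are compact and dualizable. As an application, Forey's duality formula for tubes in algebraic varieties comes from an isomorphism of motives, valid in every characteristic.
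\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, complete for a non-trivial valuation $\val$ of rank one, with valuation ring $R$ and residue field $k$. Write $e$ and $p$ for the characteristic exponents of $K$ and $k$. Ayoub \cite{Ay} introduced the stable category $\RigSH(K)$ of motives of rigid analytic $K$-varieties, in which a smooth rigid variety $X$ has a motive $\Mot(X)$. We always use the Nisnevich topology. The coefficients are a connective commutative ring spectrum $\Lambda$, for instance the sphere spectrum. The Grothendieck ring of compact objects is denoted by $\K{\RigSH(K)}$.

A subset of a $K$-variety is semi-algebraic if, on each member of a finite affine cover, it is a boolean combination of conditions $\val(f)\geq\val(g)$. Let $\K{\VF_K}$ be the Grothendieck ring of these sets up to semi-algebraic bijections. More generally, for a variety $X$, let $\K{\VF_X}$ be the Grothendieck ring of semi-algebraic sets equipped with a semi-algebraic map to $X$.

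Suppose that $K=k((t))$, where $k$ has characteristic zero and contains all roots of unity. In this case Forey \cite[Theorem 1.1]{Fo} constructs a ring morphism
\[
\chir:\K{\VF_K}\to\K{\RigSH(K)}
\]
which sends a smooth quasi-compact $X$ of pure dimension $d$ to $[\Mot(X)(-d)]$. It extends the realization $\chi_K$ of varieties by their cohomological motives with compact support. His construction goes through the motivic integration of Hrushovski and Kazhdan \cite{HK}, so it produces only classes. He suggests that these should be the classes of motives with compact support, and supports this by a duality formula \cite[Theorem 1.2]{Fo}. We construct these motives and establish their duality theory, over any $K$ and any base variety.

We view rigid varieties as adic spaces. For a $K$-variety $X$, put $\D(X)=\RigSH(X^\an)$. These categories carry the six operations \cite{Ay,AGV}. A locally closed subset $S\subset X^\an$ defines an object $\un_S\in\D(X)$, the constant motive on $S$ extended by zero. We put
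\[
\Mot_c^\vee(S)=\pi_!\un_S\in\RigSH(K),
\]
where $\pi$ always denotes the structural morphism.

Let $Z$ be a projective variety. A subset of $Z^\an$ is \emph{constructible} if it is a boolean combination of quasi-compact open sets. We call it \emph{tame} if it is a boolean combination of closures of constructible sets. Consider the objects
\[
f_!h^*\un_S(n)\in\D(X),\qquad X\xleftarrow{\ f\ }Y\xrightarrow{\ h\ }Z,\quad n\in\Zz,
\]
where $f,h$ are morphisms of varieties, $Z$ is projective and $S\subset Z^\an$ is locally closed. Let $\Dsa(X)$ be the thick subcategory generated by those with $S$ quasi-compact and open. Let $\Dc(X)$ be the one generated by those with $S$ tame.

Our first theorem is the extension of Forey's.

\begin{Theorem}\label{main1}
Assume that $e$ is invertible in $\Lambda$.
\begin{enumerate}
\item The categories $\Dsa(X)$ contain $\un_S$ for every locally closed semi-algebraic $S\subset X^\an$, and are stable under $f^*$, $f_!$ and $\otimes$. The category $\Dsa(K)$ consists exactly of the compact objects of $\RigSH(K)$.
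\item There are unique ring morphisms
\[
\chi_{\Rig,X}:\K{\VF_X}\to\K{\Dsa(X)}
\]
such that $\chi_{\Rig,X}(S)=[f_!\un_S]$ for every morphism of varieties $f:Y\to X$ and every locally closed semi-algebraic $S\subset Y^\an$. They commute with pull-back and push-forward along morphisms of varieties.
\item The morphism $\chir=\chi_{\Rig,\Spec K}$ extends $\Rig^*\circ\chi_K$. If $U$ is a quasi-compact open subset of $Y^\an$, with $Y$ smooth of pure dimension $d$, then $\chir(U)=[\Mot(U)(-d)]$. If $K$ has characteristic zero, this formula determines $\chir$.
\end{enumerate}
\end{Theorem}

The hypothesis is empty in characteristic zero, so the theorem holds integrally over $p$-adic fields. By (3), it gives back Forey's morphism when $K$ is as in \cite{Fo}.

The dual of the motive $\un_\Bb\in\D(\Aa^1)$ of the valuation ring turns out to be the motive of the closure of $\Bb$, and this closure is not semi-algebraic. This is why tame sets appear. Our main result says that nothing more is ever needed. Put $\Dd_X=\intHom(-,\pi^!\un)$.

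\begin{Theorem}\label{main2}
Assume that $p$ is invertible in $\Lambda$.
\begin{enumerate}
\item The categories $\Dc(X)$ are stable under $f^*,f_*,f_!,f^!,\otimes$ and $\intHom$. They form the smallest system of thick subcategories with this property which contains the unit objects and $\un_\Bb$.
\item For every $A\in\Dc(X)$, the map $A\to\Dd_X\Dd_XA$ is an isomorphism.
\item In $\RigSH(K)$, the objects of $\Dc(K)$, the compact objects and the dualizable objects are the same.
\item The smaller categories $\Dsa(X)$ are stable under $f_*$ and $f^!$.
\end{enumerate}
\end{Theorem}

For the fields considered in \cite{Fo}, this holds with no restriction on $\Lambda$. We do not decide whether the hypotheses on $e$ and $p$ can be removed. The corresponding duality theorem for algebraic motives in characteristic $p$ \cite[Theorem 3.1.1]{EK} also inverts $p$.

Duality has the following consequence for tubes. For rigid varieties which are open in a projective variety, the equality of \cite[Theorem 1.2]{Fo} follows from it by taking classes.

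\begin{Theorem}\label{main3}
Assume that $p$ is invertible in $\Lambda$. Let $\calX$ be a formal model of a smooth quasi-compact rigid variety $X$. Let $D\subset\calX_\sigma$ be closed, with tube $]D[$, and let $S=\mathrm{sp}^{-1}(D)\subset X$. Then $\Mot(]D[)^\vee\simeq\pi_*\un_S$. If moreover $D$ is proper and $X$ is open in the analytification of a projective variety, then
\[
\Mot_c^\vee(S)\simeq\Mot(]D[)^\vee .
\]
\end{Theorem}

Let us compare with earlier work. Ayoub, Gallauer and Vezzani \cite{AGV} developed the six operations on the large categories of rigid motives, and we use their foundations. Dualizability of compact motives over a field is known with rational or \'etale coefficients, see \cite{Ay} and Scholze \cite{Sch}. For $K=k((t))$ of characteristic zero, the first formula of Theorem \ref{main3} is a form of the main theorem of Ayoub, Ivorra and Sebag \cite{AIS}. On the \'etale side, Martin \cite{Ma} proved finiteness of the cohomology of locally closed semi-algebraic sets, and Hrushovski and Loeser \cite{HL} deduced an Euler characteristic on $\K{\VF_K}$. Reflexivity of \'etale sheaves on adic spaces is studied by Gaisin and Welliaveetil \cite{GW}. Bhatt and Hansen \cite{BH} treat the six operations for Zariski-constructible sheaves. The model for Theorem \ref{main2} is the theory of $\Rr$-constructible sheaves \cite{KS}.

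We do not use motivic integration. The proof of Theorem \ref{main2} rests on two results. The first is that direct images along quasi-compact open immersions can be computed on the underlying topological spaces (Proposition \ref{prop-closure}). Its proof borrows from \cite{Sch} the description of the Tate object by the sheaf $\RV$. The second is that the motive of the set where finitely many valuations lie in a polyhedron $P$ is a constructible cosheaf in $P$ (Theorem \ref{thm-cosheaf}). This may be seen as a categorical counterpart of the separation of residue field and value group in \cite{HK}, and of the tropical Fubini theorem of Nicaise and Payne \cite{NP}. Together they reduce Verdier duality to Poincar\'e duality for convex polytopes.

Section \ref{sec-top} contains the topological preliminaries and Section \ref{sec-mot} the motivic ones. Theorem \ref{main1} is proved in Section \ref{sec-real}. Section \ref{sec-families} studies polyhedral families, and Theorems \ref{main2} and \ref{main3} are proved in Section \ref{sec-duality}.

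\section{Preliminaries on valuative spaces}\label{sec-top}

In Section \ref{sec-tame} we describe the sheaves attached to tame sets. In Section \ref{sec-poly} we prove duality for them on a polyhedron. All categories of sheaves and motives are stable $\infty$-categories. We write $\map$ for mapping spectra and $A^\vee$ for the internal Hom from $A$ to the unit.

\subsection{Tame sets}\label{sec-tame}

For a space $T$, let $\Shv(T)$ be the category of sheaves of spectra. For $S\subset T$ locally closed, let $\Ss_S$ be the constant sheaf on $S$ with value the sphere spectrum, extended by zero. Then $\Ss_S\otimes\Ss_{S'}=\Ss_{S\cap S'}$.

The atoms of the boolean algebra generated by finitely many open sets are locally closed. If a locally closed set $S$ is a union of atoms $S_i$, then $\Ss_S$ has a finite filtration with graded pieces $\Ss_{S_i}$. We refer to this as \emph{d\'evissage}.

We call $T$ \emph{valuative} if it is spectral, of finite dimension, and the generizations of each point form a chain. Isomorphisms in $\Shv(T)$ can then be tested on stalks \cite[Theorem 3.12]{CM}. A map of such spaces is \emph{valuative} if it is spectral and generizations lift along it. Quasi-compact separated rigid varieties and their morphisms are valuative \cite[Section 1.1]{Hu}. Constructible and tame subsets of $T$ are defined as in the introduction. The closure of a constructible set is the set of specializations of its points.

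Let $j:U\to T$ be a quasi-compact open subset and let $x\in\overline U$. The generizations of $x$ in $U$ form a non-empty quasi-compact chain, which therefore has a closed point $r_U(x)$.

\begin{Lemma}\label{lem-top}
The stalk of $j_*F$ at $x$ is $F_{r_U(x)}$ if $x\in\overline U$, and zero otherwise. The map $r_U:\overline U\to U$ is continuous, and $j_*\Ss_S=\Ss_{r_U^{-1}(S)}$ for $S\subset U$ locally closed. The functor $j_*$ commutes with base change along valuative maps.
\end{Lemma}

\begin{proof}
Let $V\subset U$ be an open neighborhood of $r_U(x)$, or let $V=\emptyset$ if $x\notin\overline U$. As $W$ runs over the quasi-compact open neighborhoods of $x$, the intersection of the sets $W\cap U$ lies in $V$. By compactness of the constructible topology, one of them lies in $V$. This gives the stalks and the continuity of $r_U$. The formula for $j_*\Ss_S$ follows on stalks, first for $S=U$, then for $S$ open, and then in general by taking cones.

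Let $g:T'\to T$ be valuative. Since generizations lift, $\overline{g^{-1}U}=g^{-1}\overline U$ and $g\circ r_{g^{-1}U}=r_U\circ g$. Hence the base change map is an isomorphism on stalks.
\end{proof}

Put $\lambda_U=j_!j^*=\Ss_U\otimes-$ and $\rho_U=j_*j^*=\intHom(\Ss_U,-)$. A \emph{word} $w$ is a finite sequence of such operators, for various $U$. Let $\Ss_w$ be the result of applying it to the unit. Let $w^*$ be the word obtained by exchanging the letters $\lambda$ and $\rho$. A pairing $F\otimes G\to\Ss$ induces a pairing
\[
\lambda_UF\otimes\rho_UG\simeq\lambda_U(F\otimes G)\to\Ss .
\]
By induction we get pairings $\Ss_w\otimes\Ss_{w^*}\to\Ss$. By Lemma \ref{lem-top}, the sheaves $\Ss_w$ and these pairings are compatible with pull-back along valuative maps.

\begin{Lemma}\label{lem-words}
The sheaves $\Ss_w$ generate the same thick subcategory of $\Shv(T)$ as the sheaves $\Ss_S$ with $S$ locally closed and tame.
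\end{Lemma}

\begin{proof}
Let $L$ be a finite lattice of quasi-compact open sets containing $\emptyset$ and $T$. For $V\in L$, let $V'$ be the union of the members of $L$ strictly contained in $V$. The smallest member $V(x)$ containing a point $x$ equals $V$ exactly when $x\in V\setminus V'$.

Define the flag of $x$ to be the chain formed by the $V(y)$, for $y$ a generization of $x$. It contains $V$ if and only if $x\in\overline{V\setminus V'}$. So the non-empty sets $T_\phi$ of points with a given flag $\phi$ are the atoms of the algebra generated by the closed sets $\overline{V\setminus V'}$. They are tame, and every tame set is a union of such atoms for a suitable $L$.

Let $V$ be the largest member of $\phi$. Then
\[
T_\phi=V\setminus\overline{V'}\ \text{ if }\phi=\set V,\qquad
T_\phi=(V\setminus V')\cap r_{V'}^{-1}(T_{\phi\setminus\set V})\ \text{ otherwise}.
\]
By Lemma \ref{lem-top} and induction on $\phi$, the sheaf $\Ss_{T_\phi}$ lies in the thick subcategory generated by the $\Ss_w$. D\'evissage gives one inclusion.

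Conversely, for $U\in L$, the flag of $r_U(x)$ consists of those members of the flag of $x$ which are contained in $U$. Hence, if $L$ contains the open sets occurring in $w$, then $\Ss_w=\Ss_S$ for a locally closed union $S$ of atoms.
\end{proof}

\subsection{Polyhedra}\label{sec-poly}

Let $\Gamma=\val(K^\times)\otimes\Qq\subset\Rr$. Affine forms on $\Rr^n$ will have rational linear part and constant term in $\Gamma$. A \emph{polytope} is a compact set defined by finitely many non-strict affine inequalities. A \emph{polyhedron} is a finite union of polytopes. The sign conditions on a finite family of affine forms cut $\Rr^n$ into relatively open convex \emph{cells}.

For a polyhedron $B$, let $\widetilde B$ be the spectral space whose lattice of quasi-compact \emph{open} sets is the lattice of polyhedra $P\subset B$. Its points are the types over $\Gamma$, in the theory of divisible ordered groups, of tuples $x$ satisfying the conditions that define $B$. A generization of $x$ is a type satisfying all the non-strict affine inequalities satisfied by $x$. It is therefore obtained by dividing the ordered vector space spanned by $\Gamma$ and $x$ by a convex subspace meeting $\Gamma$ trivially. Hence $\widetilde B$ is valuative, of dimension at most $n$. We use the same letter for a boolean combination of polyhedra and for the corresponding subset of $\widetilde B$.

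A \emph{cosheaf} is a functor from polyhedra to a presentable stable category which sends $\emptyset$ to zero and unions to pushouts. Cosheaves on the polyhedra contained in $B$ are the same as colimit-preserving functors on $\Shv(\widetilde B)$. For a polyhedron $Q$, let $H_Q$ be the cosheaf
\[
H_Q(P)=\Sigma^\infty_+(P\cap Q),
\]
formed with the usual topology of $P\cap Q\subset\Rr^n$. On $\Shv(\widetilde B)$ we write $H=H_B$, so that $H_Q(F)=H(F\otimes\Ss_{Q\cap B})$.

\begin{Lemma}\label{lem-recognition}
Let $\Phi$ be a cosheaf on $\Rr^n$ and $Q$ a polytope. Assume that $\Phi(P)=0$ for polytopes $P$ disjoint from $Q$, and that $\Phi(P)\to\Phi(P')$ is an isomorphism for polytopes $P\subset P'$ meeting $Q$. Then $\Phi\simeq H_Q\otimes\Phi(Q)$.
\end{Lemma}

\begin{proof}
Polytopes form a basis stable under intersections, so a cosheaf is left Kan extended from them. Both sides are therefore left Kan extended from the poset of polytopes meeting $Q$. If $Q\neq\emptyset$, this poset is filtered, and both sides are constant on it with value $\Phi(Q)$.
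\end{proof}

\begin{Lemma}\label{lem-sections}
For polyhedra $P,P'\subset B$, we have $\Ss_{B\setminus P'}(P)=(\Sigma^\infty_+(P\setminus P'))^\vee$. The augmentation $H(\Ss)\to\Ss$ induces $F^\vee(P)\simeq H_P(F)^\vee$ for every $F\in\Shv(\widetilde B)$.
\end{Lemma}

\begin{proof}
The right side of the first formula is a sheaf in $P$. It vanishes on $P'$, so it receives a map from $\Ss_{B\setminus P'}$. A point $x\notin P'$ of $\widetilde B$ has a basis of neighborhoods consisting of the polytopes $P$ which are closures in $\Rr^n$ of cells containing $x$ and disjoint from $P'$. For these, $P\setminus P'$ is star-shaped. So the map is an isomorphism on stalks.

Both sides of the second formula turn colimits in $F$ into limits. They agree on the sheaves attached to polyhedra, by the first formula with $P'=\emptyset$.
\end{proof}

Let $Q\subset B$ be a polytope of dimension $d$, with relative interior $Q^\circ$. An orientation gives a generator of $H(\Ss_{Q^\circ})=\Sigma^\infty(Q/\partial Q)\simeq\Ss[d]$. Since $\Ss_Q\otimes\Ss_{Q^\circ}=\Ss_{Q^\circ}$, evaluation on this generator defines maps
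\[
\alpha_F:\map(\Ss_Q,F)[d]\to H(F\otimes\Ss_{Q^\circ}),\qquad
\beta_F:\map(\Ss_{Q^\circ},F)[d]\to H(F\otimes\Ss_Q).
\]

\begin{Proposition}\label{prop-PL}
The maps $\alpha_F$ and $\beta_F$ are isomorphisms. In particular, the functors $F\mapsto F(P)$ and the functors $H_P$, for $P\subset B$, generate the same thick subcategory of functors on $\Shv(\widetilde B)$.
\end{Proposition}

\begin{proof}
We may take $B=Q$. All four functors preserve colimits. Cut $Q$ into cells by affine forms which include equations of its facets. The star $O$ of a cell $\sigma$ is the set of points of $Q$ satisfying the strict sign conditions that hold on $\sigma$. It is convex and relatively open in $Q$, and it is the union of $\sigma$ and of cells of larger dimension. By d\'evissage and descending induction on $\dim\sigma$, the sheaves $\Ss_O$, for all such decompositions, generate $\Shv(\widetilde Q)$. So we may take $F=\Ss_O$.

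By Lemma \ref{lem-sections}, $F(Q)=\Ss$. The map $\alpha_F$ is induced by collapsing $Q/\partial Q$ onto the one-point compactification of the open convex set $O\cap Q^\circ$. It has degree one, so it is an isomorphism.

If $\sigma\subset Q^\circ$, then $O\subset Q^\circ$, and $\beta_F$ is identified with $\alpha_F$. Otherwise, every facet meeting $O$ contains $\sigma$, so $O\cap\partial Q$ is star-shaped. The source of $\beta_F$ is the cohomotopy of the pair $(O,O\cap\partial Q)$, hence zero. Its target is the suspension spectrum of the one-point compactification of $O$. This vanishes too, by Poincar\'e--Lefschetz duality for the manifold with boundary $O$.

For the last assertion, Mayer--Vietoris reduces both families of functors to polytopes. Now $\alpha$ identifies $F(Q)[d]$ with the cone of $H_{\partial Q}(F)\to H_Q(F)$, and we conclude by induction on $d$.
\end{proof}

\begin{Corollary}\label{cor-PL}
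For every word $w$ on $\widetilde B$, the spectra $H_P(\Ss_w)$ are finite, and the map $\Ss_{w^*}\to\Ss_w^\vee$ is an isomorphism.
\end{Corollary}

\begin{proof}
Call $F$ finite if all $F(P)$ are finite spectra. By Proposition \ref{prop-PL}, it is equivalent to ask that all $H_P(F)$ be finite. The first condition is preserved by the $\rho_U$ and the second by the $\lambda_U$. So all $\Ss_w$ are finite.

Let $F\otimes G\to\Ss$ be a pairing with $F$ finite and $G\simeq F^\vee$. We claim that $F\simeq G^\vee$. For a polytope $Q$ of dimension $d$, consider the induced pairing of spectra
\[
\map(\Ss_Q,F)\otimes\map(\Ss_{Q^\circ},G)\to\map(\Ss_{Q^\circ},\Ss)=\Ss[-d].
\]
Through $\alpha_F$ it becomes the evaluation pairing between the finite spectrum $H(F\otimes\Ss_{Q^\circ})$ and its dual, by Lemma \ref{lem-sections}. So it is perfect. Through $\beta_G$, this says that $F(Q)\to H_Q(G)^\vee=G^\vee(Q)$ is an isomorphism, which proves the claim.

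If $G\simeq F^\vee$, then $\rho_UG\simeq(\lambda_UF)^\vee$ by adjunction. The claim then gives $\lambda_UF\simeq(\rho_UG)^\vee$. We conclude by induction on the length of $w$.
\end{proof}

\section{Preliminaries on motives}\label{sec-mot}

Sections \ref{sec-rigid} and \ref{sec-alt} state what we need about rigid motives and alterations. In Section \ref{sec-subsets} we attach motives to subsets and compute their direct images. Varieties are separated schemes of finite type over $K$. Rigid varieties are separated adic spaces locally of finite type over $K$. The letter $\varpi$ denotes a non-zero element of $R$ of positive valuation.

\subsection{Rigid motives}\label{sec-rigid}

For a rigid variety $X$, let $\calS(X)$ be the category of Nisnevich sheaves of $\Lambda$-modules on smooth rigid $X$-varieties. Its localization with respect to the closed unit disc $\Bb$ is the category of effective motives. The category $\D(X)=\RigSH(X)$ is obtained from it by inverting the reduced motive $\Tt$ of the unit circle $\partial\Bb$. The $n$-th term of the spectrum $\Sigma^\infty A$ is
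\begin{equation}\label{eq-spectrum}
\colim_m\ \intHom(\Tt^{\otimes m},\Tt^{\otimes(m+n)}\otimes A).
\end{equation}
We use the following facts from \cite{AGV}.

\begin{itemize}
\item[(R1)] (Sections 2.1--2.4.) The category $\D(X)$ is compactly generated by the Tate twists of the motives of affinoids smooth over $X$. It satisfies descent for open covers. There are adjunctions $(f^*,f_*)$. For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$, which satisfies base change and the projection formula.

\item[(R2)] (Sections 2.2 and 4.4; see also \cite[Section 1.4]{Ay}.) On varieties, $X\mapsto\D(X)$ has the six operations, with base change, projection formula and localization triangles. We have $f_!=f_*$ for $f$ proper. For $f$ smooth, $\omega_f=f^!\un$ is invertible and $f_!=f_\sharp(-\otimes\omega_f^{-1})$. Moreover $\omega_f\simeq\un(d)[2d]$ when $\Omega_f$ is free of rank $d$. The analytification $\Rig^*:\SH(X)\to\D(X)$ is monoidal and commutes with $f^*$ and $f_!$.

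\item[(R3)] (Theorem 2.9.7.) If $e$ is invertible in $\Lambda$ and $f$ is a finite universal homeomorphism, then $f^*$ is an equivalence.

\item[(R4)] (Section 3.1, in particular Theorem 3.1.10.) For a formal $R$-scheme $\calX$ of finite presentation, there is a colimit-preserving monoidal functor $\xi:\SH(\calX_\sigma)\to\D(\calX_\eta)$. It sends the motive of $\calY_\sigma$ to that of $\calY_\eta$ when $\calY$ is smooth over $\calX$. It commutes with $f^*$, and with $f_\sharp$ for smooth $f$.

\item[(R5)] (Sections 1.4 and 2.4.) Call \emph{henselian point} a cofiltered system $(W_i)$ of affinoids smooth over $X$ with limit $\Spa(L,L^+)$, where $L$ is a complete field and $L^+$ is a henselian valuation ring. The limit means that $L^+$ is the $\varpi$-adic completion of $\colim\calO^+(W_i)$. Then $|\Spa(L,L^+)|=\lim|W_i|$, and the sections of an \'etale morphism over $\Spa(L,L^+)$ are the colimit of its sections over the $W_i$. The functor $A\mapsto\colim A(W_i)$ is a stalk functor on $\calS(X)$, and these stalks detect isomorphisms.
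\end{itemize}

If $e$ is invertible and $g:\Spec K'\to\Spec K$ is a finite field extension, then $g_*$ preserves compact objects and $g^!\un\simeq\un$. This follows from (R2) for separable extensions and from (R3) for purely inseparable ones.

For a polyhedron $P\subset\Rr^n$, let $\val^{-1}(P)$ be the corresponding quasi-compact open subset of $\Gm^{n,\an}$. The next lemma is in \cite[Section 4.1]{Fo} for $K=k((t))$.

\begin{Lemma}\label{lem-convex}
If $P$ is a non-empty polytope, then $\val^{-1}(P)\to\Gm^{n,\an}$ induces an isomorphism of effective motives.
\end{Lemma}

\begin{proof}
Let $P_1$ be the projection of $P$ to $\Rr^{n-1}$ and let $X=\val^{-1}(P_1)$. Over $P_1$, the polytope $P$ is defined by inequalities $\ell_i\leq x_n\leq\ell'_j$. The open sets $\set{\val(z)\geq\ell_i\ \forall i}$ and $\set{\val(z)\leq\ell'_j\ \forall j}$ cover $X\times\Pp^{1,\an}$, and their intersection is $\val^{-1}(P)$. They are contained in the two standard affine charts. Scaling $z$, or $z^{-1}$, by $\Bb$ contracts these two sets and the two charts onto $X$. Comparing the Mayer--Vietoris squares gives $\Mot(\val^{-1}(P))\simeq\Mot(X\times\Gm^\an)$. We conclude by induction on $n$.
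\end{proof}

\subsection{Alterations}\label{sec-alt}

We use the following case of a theorem of Temkin, which refines results of de Jong, Gabber and Illusie--Temkin.

\begin{Theorem}[{\cite[Theorem 1.2.9]{Te}}]\label{thm-temkin}
Let $\Sigma$ be an integral scheme of finite type over a field of characteristic exponent $q$, or over $\Zz_{(q)}$ for a prime $q$. Let $\calY\to\Sigma$ be dominant, separated and of finite type, with $\calY$ integral, and let $C\subsetneq\calY$ be closed. There are projective alterations $\Sigma'\to\Sigma$ and $\calY'\to\calY$, with regular integral sources and degrees powers of $q$, and a compatible log smooth morphism $(\calY',D)\to(\Sigma',E)$. Here $D$ and $E$ are strict normal crossings divisors, and $D$ is the union of the inverse images of $C$ and $E$.
\end{Theorem}

The splitting argument below goes back to Riou; we follow Elmanto and Khan.

\begin{Lemma}\label{lem-split}
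Let $b:Y'\to Y$ be an alteration of integral varieties over a subfield of $K$. Assume that its degree is a power of $p$ and is invertible in $\Lambda$. There is a dense open $Y_0\subset Y$ such that $\mathrm{id}\to b_*b^*$ has a retraction on $\D((Y_0)_K)$.
\end{Lemma}

\begin{proof}
We may assume that the degree is not one. Over a dense open set, $b$ is a composite of covers, each cut out in the affine line by a monic polynomial whose degree $d$ is a power of $p$. For such a cover, \cite[Section 2.2]{EK} provides a map $b_*\un\to\un$ in $\SH$ whose composite with the unit is
\[
d_\epsilon=d+\lfloor d/2\rfloor(\langle-1\rangle-1).
\]
The field $K$ contains $\mathbb F_p$ or $\Qq_p$, so $-1$ is a sum of squares in $K$. Hence $\langle-1\rangle-1$ is nilpotent in the Grothendieck--Witt ring of $K$, and $d_\epsilon$ is invertible. Apply $\Rig^*$ and the projection formula.
\end{proof}

\begin{Proposition}\label{prop-generators}
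Assume that $e$ is invertible in $\Lambda$. Let $X\xleftarrow{f}Y\xrightarrow{h}Z$ be morphisms of varieties, with $Z$ projective, and let $A\in\D(Z)$. Then $f_!h^*A$ lies in the thick subcategory generated by the objects $f'_*h'^*A$, where $X\xleftarrow{f'}Y'\xrightarrow{h'}Z$ has $f'$ projective and $Y'$ smooth over a finite extension of $K$.
\end{Proposition}

\begin{proof}
We use induction on $\dim Y$. By localization, we may pass to $Y_{\mathrm{red}}$ and remove or add closed subsets of smaller dimension. So we may assume that $Y$ is integral and projective over $X\times Z$. Theorem \ref{thm-temkin}, with $\Sigma=\Spec K$ and $C=\emptyset$, gives an alteration $b:Y'\to Y$ of degree a power of $e$, with $Y'$ smooth over a finite extension of $K$. By Lemma \ref{lem-split}, the object attached to some dense open $Y_0$ is a retract of the one attached to $b^{-1}(Y_0)$. The complements of these open sets have smaller dimension.
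\end{proof}

\subsection{Motives of subsets}\label{sec-subsets}

Open subsets of a rigid variety $X$ are smooth over $X$. This gives colimit-preserving monoidal functors
\[
c:\Shv(|X|)\to\calS(X)\to\D(X),
\]
compatible with pull-backs. We put $\un_S=c(\Ss_S)$, and $\un_w=c(\Ss_w)$ when $X$ is quasi-compact. For an open immersion $j:U\to X$ we have $\un_U=j_\sharp\un$. For an immersion of varieties $i$, localization and the projection formula give $i_!\un_S=\un_{i(S)}$.

The following result holds for every $\Lambda$.

\begin{Proposition}\label{prop-closure}
Let $j:U\to X$ be an open immersion of quasi-compact rigid varieties. For every $F\in\Shv(|U|)$, the map $c(j_*F)\to j_*c(F)$ is an isomorphism. In particular $j_*\un=\un_{\overline U}$.
\end{Proposition}

\begin{proof}
We follow the three steps of the construction of $\D(X)$.

\emph{Sheaves.} Let $(W_i)$ be a henselian point with limit $\Spa(L,L^+)$, and let $x\in X$ be the image of its closed point. If $x\notin\overline U$, then $W_i\times_XU$ is eventually empty. Otherwise the inverse image of $U$ in $\Spa(L,L^+)$ is $\Spa(L,L^{++})$, for a localization $L^{++}$ of $L^+$, and its closed point lies over $r_U(x)$. A localization of a henselian valuation ring is henselian. So $(W_i\times_XU)$, which eventually consists of rational subsets, is a henselian point with the \emph{same field} $L$. The stalk of $j_*A$ at $(W_i)$ is the stalk of $A$ at this new point. Therefore $j_*:\calS(U)\to\calS(X)$ preserves colimits. By Lemma \ref{lem-top}, it commutes with the functors $\Shv(|-|)\to\calS(-)$.

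\emph{Effective motives.} The functor $j_*$ is lax monoidal, so it preserves $\Bb$-homotopies. The generating $\Bb$-equivalences are homotopy equivalences, and $j_*$ preserves colimits. Hence $j_*$ preserves all $\Bb$-equivalences. It also preserves local objects, so it commutes with the localization.

\emph{Stabilization.} Let $G=1+\calO^{\circ\circ}\subset\Gm^\an$ be the open unit disc around $1$, and let $\RV$ be the quotient sheaf $\Gm^\an/G$. The group $G$ is contractible and acts freely, so the bar construction shows that $\Gm^\an\to\RV$ is a $\Bb$-equivalence. By Lemma \ref{lem-convex}, the reduced free sheaf $\widetilde\Lambda[\RV]$ represents $\Tt$.

At a henselian point, the ring $\colim\calO(W_i)$ has dense image in $L$. By compactness, an element of this ring is invertible, or topologically nilpotent on some $W_i$, if and only if its image in $L$ is invertible, or topologically nilpotent. So the stalk of $\RV$ is $L^\times/(1+L^{\circ\circ})$, which does not depend on $L^+$. By the first step, the map
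\[
\widetilde\Lambda[\RV]\otimes j_*A\to j_*(\widetilde\Lambda[\RV]\otimes A)
\]
is an isomorphism on stalks. Thus, on effective motives, $j_*$ commutes with $\Tt\otimes-$. It also commutes with colimits and with $\intHom(\Tt,-)$. On spectra it is computed termwise. By \eqref{eq-spectrum}, it commutes with $\Sigma^\infty$.
\end{proof}

\section{Realization of semi-algebraic sets}\label{sec-real}

Throughout this section $e$ is invertible in $\Lambda$. We define the class of a semi-algebraic set in Section \ref{sec-class}, prove its invariance under bijections in Section \ref{sec-bij}, and deduce Theorem \ref{main1} in Section \ref{sec-proof1}.

\subsection{The class of a semi-algebraic set}\label{sec-class}

Base change shows that $\Dsa$ and $\Dc$ are stable under $f^*$. They are stable under $f_!$ by definition. They are stable under $\otimes$ by the K\"unneth formula, using the product of the two projective varieties involved.

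We use quantifier elimination in the theory of algebraically closed valued fields. It shows that a semi-algebraic subset of a variety $X$ is determined by the subset of $X^\an$ defined by the same conditions, and conversely. It also shows that images of semi-algebraic sets are semi-algebraic. Injectivity of a semi-algebraic map refers to points with values in one, or equivalently every, algebraically closed valued extension of $K$.

Semi-algebraic subsets of $X^\an$ form the boolean algebra generated by the \emph{basic open sets}
\[
U=\set{x\in V^\an\mid \val(f(x))\geq0},\qquad V\subset X\text{ open},\quad f\in\calO(V).
\]
For these, $\un_U=j_!f^*\un_\Bb$, where $j:V\to X$ is the inclusion. The motive of an atom of finitely many basic open sets is a tensor product of objects $\un_U$ and of cones of maps $\un_U\to\un$. By d\'evissage, $\un_S\in\Dsa(X)$ for every locally closed semi-algebraic $S$.

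An arbitrary semi-algebraic $S$ is a finite disjoint union of locally closed ones $S_i$. We put $[\un_S]=\sum[\un_{S_i}]\in\K{\Dsa(X)}$. Two such partitions are refined by the atoms of a common family of basic open sets, so this class is well defined. It is additive, turns intersections into products, and commutes with pull-backs.

\subsection{Semi-algebraic bijections}\label{sec-bij}

\begin{Proposition}\label{prop-bij}
Let $g:Y\to X$ be a morphism of varieties which is injective on a semi-algebraic subset $S$ of $Y$. Then $g_![\un_S]=[\un_{g(S)}]$.
\end{Proposition}

\begin{proof}
We use induction on the dimension of the Zariski closure of $S$. By additivity, we may assume that $Y$ and $X$ are integral, that $S$ is Zariski dense and that $g$ is dominant. This dimension is invariant under semi-algebraic bijections \cite{vdD}, so $g$ is generically finite. By induction we may shrink $X$. Then $g$ is a finite universal homeomorphism followed by a finite \'etale map. For the first map the formula follows from (R3). So we assume that $g$ is finite \'etale.

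Write $S$ as a boolean combination of basic open sets $U_1,\dots,U_m$. The number of geometric points of $U_l$ in a fiber of $g$ is a semi-algebraic function on $X$. Partition $g(S)$ into locally closed semi-algebraic sets $T$ on which these $m$ functions are constant. Put $S_T=S\cap g^{-1}(T)$. It suffices to show that $S_T$ is locally closed and that $g_!\un_{S_T}\simeq\un_T$.

Choose a finite \'etale cover $X'\to X$ which splits $g$. Let $s_1,\dots,s_d:X'\to Y$ be the resulting maps, and let $T'$ be the inverse image of $T$. For each $l$, the characteristic functions of the open sets $s_i^{-1}(U_l)$ have constant sum on $T'$. Each of these sets is therefore open and closed on $T'$, and so is $s_i^{-1}(S)$. The maps $s_i$ are open and jointly surjective. It follows that $S_T=W\cap g^{-1}(T)$ for some open $W\subset Y^\an$.

By the projection formula, $g_!\un_{S_T}=g_\sharp\un_W\otimes\un_T$. We show that the natural map to $\un_T$ is already an isomorphism in $\calS(X^\an)$. Consider a henselian point with limit $\Spa(L,L^+)$. If its closed point is not over $T$, both stalks vanish. Otherwise we must show that it has exactly one lift to $W$. Extend the valuation ring $L^+$ to an algebraic closure of $L$. Exactly one point of the geometric fiber of $g$ lies in $S$, or equivalently in $W$. Since $L^+$ is henselian, the Galois group preserves the extended valuation, so it fixes this point. As $g$ is \'etale, the point is rational over $L$. This gives the unique lift.
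\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sec-proof1}

We need the following standard fact: every smooth rigid variety is covered by affinoids which are open in analytifications of projective varieties. Indeed, it is locally \'etale over a polydisc, given by $m$ equations in $m$ further variables with invertible Jacobian. A small perturbation makes these equations polynomial without changing the isomorphism class, see \cite[Section 1.7]{Hu}. We call such affinoids \emph{algebraizable}.

For (1), it remains to identify $\Dsa(K)$. By Proposition \ref{prop-generators}, it is generated by the twists of objects $\pi_!\un_U$, where $U$ is quasi-compact and open in a projective variety smooth over a finite extension of $K$. These are compact by (R1)--(R3). Conversely, the compact objects are generated by the twists of the $\Mot(U)$, where $U$ is a quasi-compact open subset of a smooth affine variety with trivial tangent bundle. Such a motive is a shifted twist of $\pi_!\un_U$.

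For (2), taking graphs represents any semi-algebraic set over $X$ by a subset $S$ of an $X$-variety $f:Y\to X$. We send it to $f_![\un_S]$. The graph of a bijection $S\to S'$ over $X$ is a semi-algebraic subset of $Y\times_XY'$ on which both projections are injective. By Proposition \ref{prop-bij}, the sets $S$ and $S'$ have the same image. Additivity, uniqueness and compatibility with push-forward are clear. Multiplicativity and compatibility with pull-back follow from the K\"unneth formula and base change.

For (3), the first assertion holds because $\Rig^*$ commutes with $\pi_!$. Both $[\pi_!\un_U]$ and $[\Mot(U)(-d)]$ satisfy inclusion--exclusion for finite covers by quasi-compact open sets. By (R2), they agree when $U$ lies in a Zariski open set with trivial tangent bundle. Hence they always agree.

Finally, $\K{\VF_K}$ is generated as a group by finite intersections of basic open sets. These have the form $h^{-1}(\Bb^m)$, for a morphism $h:Y\to(\Pp^1)^m$. In characteristic zero, compactification, resolution of singularities and induction on the dimension allow us to take $Y$ smooth and projective. Then $h^{-1}(\Bb^m)$ is quasi-compact, which gives uniqueness. \qed

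\section{Motives of polyhedral families}\label{sec-families}

From now on $p$ is invertible in $\Lambda$. We state the constructibility theorem in Section \ref{sec-trop}. It is proved for toric models in Section \ref{sec-toric}, and the general case is reduced to this one in Section \ref{sec-general}.

\subsection{Tropical maps}\label{sec-trop}

Let $Z\subset\Pp^N_K$ be a closed subvariety. Fix $\varpi$ and homogeneous polynomials $f_1,\dots,f_n$ with coefficients in $R$. Put
\[
t_l(x)=\min\bigl(\val(f_l(x))-\deg(f_l)\min_i\val(x_i),\ \val(\varpi)\bigr).
\]
This is the valuation of the ideal $\mathfrak a_l=(f_l,\varpi)$ on $\Pp^N_R$. We call $t=(t_1,\dots,t_n)$ a \emph{tropical map}. It takes values in the cube $B_0=[0,\val(\varpi)]^n$.

\begin{Lemma}\label{lem-trop}
A tropical map induces a valuative map $t:|Z^\an|\to\widetilde{B_0}$. Given finitely many quasi-compact open subsets of $Z^\an$, there is a tropical map for which all of them are inverse images of polyhedra.
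\end{Lemma}

\begin{proof}
After blowing up the $\mathfrak a_l$, each $t_l$ is locally on the model the valuation of a function which is invertible on the generic fiber. So inverse images of polyhedra are quasi-compact and open. A generization of $t(x)$ is given by a convex subspace meeting $\Gamma$ trivially. Its convex hull in the divisible value group of $x$ does not contain $\val(\varpi)$. It therefore defines a generization of $x$, which lifts the given one.

The standard polydiscs covering $\Pp^{N,\an}$ are defined by the vanishing of the functions $t_l$ attached to the coordinates. By approximation and scaling, a rational subset of such a polydisc is defined by conditions $\val(f_i)\geq\val(g)$ and $\val(g)\leq\gamma$. Here $f_i,g$ are polynomials over $R$ and $\gamma\in\Gamma$. These conditions do not change when the valuations are truncated at $\val(\varpi)>\gamma$. The second assertion follows.
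\end{proof}

\begin{Definition}
A cosheaf on $\Rr^n$ with values in $\RigSH(K)$ is \emph{constructible} if it lies in the thick subcategory generated by the $H_Q\otimes N$, with $Q$ a polytope and $N$ compact.
\end{Definition}

\begin{Theorem}\label{thm-cosheaf}
Let $h:Y\to Z$ be a morphism of varieties and let $t$ be a tropical map on $Z$. Then the cosheaf $\Phi_Y(P)=\pi_!h^*\un_{t^{-1}(P)}$ is constructible.
\end{Theorem}

\subsection{The toric case}\label{sec-toric}

Let $a_1,\dots,a_r\in R$ be non-zero elements of positive valuation. Let $n_1,\dots,n_r\in\Nn^s$, and assume that for each $j\leq s$ some $n_{ij}$ is positive. Put
\[
\calT=\Spec R[z_1,\dots,z_s,u_1^{\pm1},\dots,u_r^{\pm1}]/(a_i-u_iz^{n_i})_{i\leq r}.
\]
For an $R$-scheme, the subscript $\eta$ denotes the generic fiber of the $\varpi$-adic completion. In the coordinates $z$ we have $\calT_\eta=\val^{-1}(Q)$, where $Q$ is the polytope
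\[
Q=\set{x\in\Rr_{\geq0}^s\mid n_i\cdot x=\val(a_i)\text{ for all }i}.
\]

\begin{Proposition}\label{prop-toric}
Let $\calV$ be a smooth separated $\calT$-scheme of finite type, and let $\phi:\Rr^s\to\Rr^n$ be an integral linear map. Then the cosheaf
\[
P\mapsto\Mot\bigl(\calV_\eta\times_{\calT_\eta}\val^{-1}(Q\cap\phi^{-1}P)\bigr)
\]
is constructible.
\end{Proposition}

\begin{proof}
For $A\in\D(\calT_\eta)$, put $\Psi_A(P)=\pi_\sharp(A\otimes\un_{\val^{-1}(Q\cap\phi^{-1}P)})$. By (R4), it suffices to show that $\Psi_{\xi A}$ is constructible for every compact $A\in\SH(\calT_\sigma)$.

For $J\subset\set{1,\dots,s}$, let $\calT_J\subset\calT$ be the open set where $z_j$ is invertible for all $j\notin J$. Its generic fiber is $\val^{-1}(Q_J)$, where $Q_J$ is the face of $Q$ on which $x_j=0$ for $j\notin J$. Let $O_J\subset(\calT_J)_\sigma$ be defined by $z_j=0$ for $j\in J$. The $O_J$ stratify $\calT_\sigma$. The functions $(z_j)_{j\notin J}$ and $u_1,\dots,u_r$ define a morphism $q:\calT_J\to G$ to a split $R$-torus. If $O_J$ is non-empty, each $z^{n_i}$ involves some $z_j$ with $j\in J$, and $q$ induces an isomorphism $O_J\simeq G_\sigma$.

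By localization, $A$ is an iterated extension of the extensions by zero of its restrictions to the $O_J$. Each of these is the extension by zero from $(\calT_J)_\sigma$ of an object $i_*\un\otimes q^*A'$. Here $i$ is the closed immersion of $O_J$ and $A'\in\SH(G_\sigma)$ is compact. The complement of $O_J$ is covered by the $(\calT_I)_\sigma$ with $I\subsetneq J$, and this family is stable under intersections. By Mayer--Vietoris and (R4), we are reduced to the cosheaves
\[
\Psi(P)=\pi_\sharp\bigl(q^*\xi A'|_{\val^{-1}(Q_I\cap\phi^{-1}P)}\bigr),\qquad I\subset J,\quad Q_I\neq\emptyset .
\]

The integral linear forms which are constant on $Q_I$ form a direct summand of $\Zz^s$. Extend a basis of it to a basis of $\Zz^s$. In the corresponding monomial coordinates, $Q_I=\set\gamma\times Q'$, so that $\val^{-1}(Q_I)=C\times\val^{-1}(Q')$ with $C=\val^{-1}(\gamma)$. The components of $q$ are constant multiples of monomials whose valuation is constant on $Q_I$. So $q$ factors through a morphism $q':C\to G_\eta$. For a polytope $P$, write $Q_I\cap\phi^{-1}P=\set\gamma\times P'$. Then
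\[
\Psi(P)=\pi_\sharp(q'^*\xi A')\otimes\Mot(\val^{-1}(P')).
\]
This object is compact, and it vanishes if $P$ does not meet $\phi(Q_I)$. By Lemma \ref{lem-convex}, inclusions of polytopes meeting $\phi(Q_I)$ induce isomorphisms. Lemma \ref{lem-recognition} gives $\Psi\simeq H_{\phi(Q_I)}\otimes N$, with $N$ compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cosheaf}}\label{sec-general}

We use induction on $\dim Y$. As in Proposition \ref{prop-generators}, we may assume that $Y$ is integral and projective.

\emph{Reduction to a log smooth model.} The ring $R$ contains one of $\Qq$, $\mathbb F_p$, $\Zz_{(p)}$, according to the characteristics of $K$ and $k$. Choose a finitely generated algebra $R_1\subset R$ over that ring, containing $\varpi$ and the coefficients of the $f_l$, such that $Y\to\Pp^N$ is defined over its fraction field. Put $\Sigma=\Spec R_1$. Spread $Y\to\Pp^N_K$ out to $\calY\to\Pp^N_\Sigma$, with $\calY$ integral and projective over $\Sigma$. After a blow-up, which does not change $Y$, the ideals $\mathfrak a_l\calO_\calY$ are invertible.

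Apply Theorem \ref{thm-temkin} with $C=\set{\varpi=0}$. Over $\Sigma'\setminus E$, the divisor $D$ has relative normal crossings, so it is flat. It is also contained in $\set{\varpi=0}$, so it is empty there. Thus $D$ is the inverse image of $E$.

By Lemma \ref{lem-split} and the induction hypothesis, it suffices to treat $\calY'_K$. Its reduction is the disjoint union of the varieties $Y'=\calY'\times_{\Sigma'}\Spec K'$, where $K'$ runs over the residue fields of the finite $K$-scheme $\Sigma'_K$. Each $Y'$ is smooth over $K'$. The direct image from $K'$ to $K$ preserves constructible cosheaves, so we may replace $K$ by $K'$. By properness, $\Spec K\to\Sigma'$ extends to $\Spec R\to\Sigma'$. The scheme $\calY'\times_{\Sigma'}\Spec R$ is proper over $R$, so the generic fiber of its completion is $Y'^\an$.

\emph{Charts.} Shrink $\Sigma'$ around the image of the closed point of $\Spec R$. We may then assume that the components of $E$ have equations $a_1,\dots,a_r$, all vanishing at that point. Their images in $R$ are non-zero and have positive valuation. Cover $\calY'$ by finitely many open sets $V$ on which the relative logarithmic differentials are free and the components of $D$ meeting $V$ have equations $z_1,\dots,z_s$. On $V$ we have
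\[
a_i=u_iz^{n_i},\qquad\mathfrak a_l\calO_V=(z^{m_l}),
\]
with units $u_i$. Every $z_j$ occurs in some $a_i$, because $D$ is the inverse image of $E$.

Write $V_R=V\times_{\Sigma'}\Spec R$. On $(V_R)_\eta$ we have $t=\phi(\val(z))$, where $\phi$ has rows $m_l$. Intersections of the sets $V$ are of the same kind. By Mayer--Vietoris and (R2), it suffices to show that
\begin{equation}\label{eq-local}
P\mapsto\Mot\bigl((V_R)_\eta\cap t^{-1}(P)\bigr)
\end{equation}
is constructible.

We may not localize for the \'etale topology, so we add a torus factor to obtain a smooth chart, in the spirit of \cite{Ol}. Let $\calT'$ be the $\Sigma'$-scheme defined by the same equations as $\calT$, with the log structure given by its coordinates $z_j$. It is the base change of the toric morphism attached to
\[
\Nn^r\to\Nn^s\oplus\Zz^r,\qquad e_i\mapsto(n_i,e_i),
\]
which is a split injection on groups. So it is log smooth over $\Sigma'$, and the $d\log z_j$ form a basis of its relative differentials. With $y$ the coordinates of $\Gm^s$, consider
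\[
V\times\Gm^s\to\calT',\qquad z_j\mapsto y_jz_j,\quad u_i\mapsto y^{-n_i}u_i .
\]
This morphism is strict. It sends the above basis to the forms $d\log y_j+d\log z_j$, which form a basis of a direct summand. Since the source is log smooth over $\Sigma'$, the morphism is smooth by \cite[Propositions 3.12 and 3.8]{Ka}.

We can thus apply Proposition \ref{prop-toric} to $\calV=V_R\times\Gm^s$. As $\val(y)=0$ on $\calV_\eta$, the resulting cosheaf is the tensor product of \eqref{eq-local} with $\Mot((\partial\Bb)^s)$. It has \eqref{eq-local} as a retract. \qed

\section{Duality}\label{sec-duality}

We compute the dual of $\un_w$ on a smooth rigid variety in Section \ref{sec-smooth}. Theorem \ref{main2} is deduced in Section \ref{sec-six}. Section \ref{sec-tubes} applies duality to tubes and to the other realization maps of \cite{Fo}.

\subsection{The smooth case}\label{sec-smooth}

\begin{Theorem}\label{thm-smooth}
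Let $X$ be a quasi-compact smooth rigid variety and let $w$ be a word on $|X|$. Then $\un_{w^*}\to\un_w^\vee$ is an isomorphism. Consequently, so is $\un_w\to\un_w^{\vee\vee}$.
\end{Theorem}

\begin{proof}
The second assertion follows from the first, applied to $w$ and to $w^*$.

By (R1), it suffices to prove the first after pulling back along a smooth morphism $W\to X$, with $W$ an algebraizable affinoid, and applying $\pi_*:\D(W)\to\RigSH(K)$. Smooth pull-back commutes with duals, and it takes words and their pairings to words and their pairings. So we may assume that $X$ has an open immersion $j:X\to Z^\an$ with $Z$ projective, and prove only that the map becomes an isomorphism after applying $\pi_*$.

By Lemma \ref{lem-trop}, there is a tropical map $t$ on $Z$ and a polyhedron $B\subset B_0$ such that $X=t^{-1}(B)$ and $w$ is the pull-back of a word $w_0$ on $\widetilde B$. Let $\tau:\Shv(\widetilde B)\to\D(X)$ be pull-back followed by $c$. For $F\in\Shv(\widetilde B)$ there is a natural map
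\[
\theta_F:\tau(F^\vee)\to(\tau F)^\vee .
\]
By Corollary \ref{cor-PL}, we have to show that $\pi_*\theta_F$ is an isomorphism for $F=\Ss_{w_0}$.

If $P$ is a polyhedron, then $\theta_{\Ss_P}$ is an isomorphism, by Lemma \ref{lem-top} and Proposition \ref{prop-closure}. So $\theta$ is an isomorphism on compact objects. Write $F=\colim F_i$ as a filtered colimit of compact objects, and put $\Phi=\pi_*\tau$. Then $\pi_*\theta_F$ is identified with the map
\begin{equation}\label{eq-limit}
\Phi(F^\vee)\to\lim_i\Phi(F_i^\vee).
\end{equation}

Let $\iota:\widetilde B\to\widetilde{B_0}$ be the inclusion. By Proposition \ref{prop-closure}, Lemma \ref{lem-top} and the properness of $Z$, we have naturally in $G$
\[
\Phi(G)=\pi_{Z*}\,j_*\tau G=\pi_{Z!}\,c(t^*\iota_*G).
\]
By Theorem \ref{thm-cosheaf}, the functor $\Phi$ lies in the thick subcategory generated by the functors $G\mapsto H_Q(\iota_*G)\otimes N$. By Proposition \ref{prop-PL}, it therefore lies in the one generated by the functors $G\mapsto G(P)\otimes N$, with $P\subset B$ a polyhedron.

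The functors for which \eqref{eq-limit} is an isomorphism form a thick subcategory. So it is enough to treat $G\mapsto G(P)\otimes N$. By Lemma \ref{lem-sections}, the map is then
\[
H_P(F)^\vee\otimes N\to\lim_i\,H_P(F_i)^\vee\otimes N .
\]
The spectra $H_P(F_i)$ are finite, and so is their colimit $H_P(F)$, by Corollary \ref{cor-PL}. For a finite spectrum $V$, the object $V^\vee\otimes N$ is the cotensor $N^V$. Since $V\mapsto N^V$ turns colimits into limits, the map is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{sec-six}

By Lemma \ref{lem-words} and Proposition \ref{prop-generators}, the category $\Dc(X)$ is generated by the twists of the objects $f_*h^*\un_w$. Here $f:Y\to X$ is projective, $Y$ is smooth over a finite extension $K'$ of $K$, and $w$ is a word on the projective target of $h$.

The object $\omega_Y=\pi^!\un$ is invertible, and is Zariski locally a shifted Tate twist. Apply Theorem \ref{thm-smooth} over $K'$ to the affinoid open subsets of $Y^\an$. It shows that $h^*\un_w$ is reflexive for $\Dd_Y$, with dual $h^*\un_{w^*}\otimes\omega_Y$. Since $f$ is proper, $\Dd_Xf_*\simeq f_*\Dd_Y$, compatibly with the biduality maps. This proves (2), and gives
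\begin{equation}\label{eq-dual}
\Dd_X(f_*h^*\un_w)\simeq f_*(h^*\un_{w^*}\otimes\omega_Y).
\end{equation}
By Mayer--Vietoris for a Zariski cover trivializing $\omega_Y$, the right side lies in $\Dc(X)$. So $\Dc$ is stable under $\Dd$.

We know that $\Dc$ is stable under $f^*$, $f_!$ and $\otimes$. On $\Dc$, biduality and adjunction give
\[
f_*=\Dd f_!\Dd,\qquad f^!=\Dd f^*\Dd,\qquad\intHom(A,A')=\Dd(A\otimes\Dd A').
\]
This proves the stability in (1).

Conversely, consider a system of thick subcategories stable under the six operations and containing the units and $\un_\Bb$. It contains the Tate twists, since $\pi_!\un_{\Aa^1}=\un(-1)[-2]$. By the argument of Section \ref{sec-class}, it contains $\un_U$ for every quasi-compact open subset $U$ of a projective variety, since such a set is semi-algebraic. By Proposition \ref{prop-closure}, the functor $c$ takes $\lambda_U$ to $\un_U\otimes-$ and $\rho_U$ to $\intHom(\un_U,-)$. So the system contains all the $\un_w$, and hence contains $\Dc$.

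For (4), let $\D_{\mathrm b}(X)$ be defined like $\Dsa(X)$, with the closures of the quasi-compact open sets in place of these sets. It is stable under $f^*$ and $f_!$. Apply Proposition \ref{prop-generators}, and \eqref{eq-dual} for words of length one. They show that $\Dd$ exchanges $\Dsa$ and $\D_{\mathrm b}$. The formulas for $f_*$ and $f^!$ now give (4).

It remains to prove (3). By Lemma \ref{lem-trop}, every word $w$ on a projective variety is the pull-back of a word $w_0$ along a tropical map. By Theorem \ref{thm-cosheaf}, the object $\pi_!h^*\un_w$ lies in the thick subcategory generated by objects $H_Q(\Ss_{w_0})\otimes N$ with $N$ compact. It is thus compact, by Corollary \ref{cor-PL}. With Theorem \ref{main1}, this shows that $\Dc(K)$ is the category of compact objects.

We claim that $A^\vee\otimes A'^\vee\to(A\otimes A')^\vee$ is an isomorphism for compact $A,A'$. It suffices to take $A=\Mot(U)$ and $A'=\Mot(U')$, for smooth affinoids $U,U'$ open in projective varieties $Z,Z'$. By Proposition \ref{prop-closure}, the map is
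\[
\pi_*\un_{\overline U}\otimes\pi_*\un_{\overline{U'}}\to\pi_*\un_{\overline{U\times U'}} .
\]
A point lies in the closure of a quasi-compact open set exactly when its maximal generization lies in that set. So $\overline{U\times U'}$ is the intersection of the inverse images of $\overline U$ and $\overline{U'}$. The claim follows from the K\"unneth formula for the proper varieties $Z$ and $Z'$.

Now take $A'=A^\vee$, which is compact by (1). The claim and (2) give $A^\vee\otimes A\simeq\intHom(A,A)$, so $A$ is dualizable. Conversely, dualizable objects are compact because the unit is. \qed

\subsection{Tubes and the other realization maps}\label{sec-tubes}

\begin{proof}[Proof of Theorem \ref{main3}]
The set $U=X\setminus S$ is quasi-compact and open. The adic space of the tube $]D[$ is the interior $X\setminus\overline U$ of $S$. So $\un_{]D[}$ is the fiber of $\un\to\un_{\overline U}$. By Proposition \ref{prop-closure}, this last map is the dual of $\un_U\to\un$. By Theorem \ref{thm-smooth}, dualizing again gives back $\un_U\to\un$. Hence $\un_{]D[}^\vee\simeq\un_S$, and
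\[
\Mot(]D[)^\vee=\pi_*(\un_{]D[}^\vee)\simeq\pi_*\un_S .
\]

Assume now that $D$ is proper and that $j:X\to Z^\an$ is an open immersion, with $Z$ projective. By Raynaud's theory, some admissible blow-up of $\calX$ is open in a formal model of $Z^\an$. The inverse image of $D$ in it is proper, hence closed in the special fiber of that model. So $S$ is closed in $Z^\an$. The map $j_\sharp\un_S\to j_*\un_S$ is then an isomorphism, as one checks on the open sets $X$ and $Z^\an\setminus S$. Applying $\pi_{Z!}=\pi_{Z*}$ gives $\Mot_c^\vee(S)\simeq\pi_*\un_S$.
\end{proof}

When $D$ is a closed point, this applies to the analytic Milnor fiber. It identifies its cohomological motive with the motive with compact support of the corresponding semi-algebraic set.

\begin{Remark}
Forey defines three further morphisms on $\K{\VF_K}$ in \cite[Section 4.6]{Fo}. They also come from $\Dc$, over any $K$.

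For a semi-algebraic set $S$, let $S^{\mathrm b}$ be the set of points whose maximal generization lies in $S$. This is the inverse image of the corresponding subset of the Berkovich space. The assignment $S\mapsto S^{\mathrm b}$ commutes with boolean operations and inverse images. The sets $\set{x\in V^\an\mid\val(f(x))>0}$ generate the boolean algebra of semi-algebraic sets. For them, $S^{\mathrm b}$ is open and $\un_{S^{\mathrm b}}$ lies in $\Dc$.

The arguments of Sections \ref{sec-class} and \ref{sec-bij} apply with these generators, using the rank one valuation of $L$ in the last step. So $S\mapsto\pi_![\un_{S^{\mathrm b}}]$ is a ring morphism. By Proposition \ref{prop-closure}, it sends a smooth quasi-compact open set $U$ to $[\Mot(U)^\vee]$. By Theorem \ref{main2}, duality is a ring involution of $\K{\RigSH(K)}$. Composing it with this morphism and with $\chir$ gives the two remaining morphisms, whose values on $U$ are $[\Mot(U)]$ and $[\Mot(U)^\vee(d)]$.
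\end{Remark}

\end{document}
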